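\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PN}{P(\N)}
\newcommand{\roth}{[\N]^{\infty}}
\newcommand{\Fin}{[\N]^{<\infty}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sbst}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_\mathrm{fin}}
\newcommand{\ufin}{\mathsf{U}_\mathrm{fin}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Towers and increasing unions]{Unbounded towers and increasing unions:\\ two short proofs}
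\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Orenshtein--Tsaban Theorem that an unbounded tower of
cardinality $\fp$, together with the finite sets, is a $\gamma$-set.
Earlier proofs extract infinitely many point-cofinite covers and amalgamate them.
We cover the space by fewer than $\fp$ suitable compact sets, and take a single pseudointersection.
We also prove, by a diagonal subsequence argument, the theorem of Jordan, Orenshtein and Tsaban
that countable increasing unions preserve the properties in the Scheepers Diagram.
\end{abstract}

\maketitle

\section{Introduction}

Our main argument is organized around one notion.
Let $\N=\{1,2,\dots\}$, and view $\PN$ as the Cantor space.
Write $x\as a$ if $x\setminus a$ is finite.

\begin{defn}
For $a\sbst\N$ and $m\in\N$, let
$$K_m(a)=P(a\cup\{1,\dots,m\}).$$
A family $\cU$ of subsets of $\PN$ \emph{captures} $a$ if, for each $m$,
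some member of $\cU$ contains $K_m(a)$.
\end{defn}

The sets $K_m(a)$ are compact, and they increase to $\{x : x\as a\}$.
If $b\as a$, then each $K_m(b)$ is contained in some $K_l(a)$.
Thus, a family that captures $a$ captures every almost subset of $a$.

We use the language of selection principles \cite{coc1, coc2}.
For a space $X$, the class $\rmO(X)$ consists of the open covers of $X$ that do not have $X$ as a member.
Such a cover is in $\Omega(X)$ if every finite subset of $X$ lies in one of its members.
It is in $\Gamma(X)$ if it is infinite and every point is omitted by only finitely many of its members.
For $\scrA,\scrB\in\{\rmO,\Omega,\Gamma\}$, the following properties of $X$ assert that,
whenever $\cU_1,\cU_2,\dots\in\scrA(X)$, a certain selection is possible.
\begin{description}
\item[$\sone(\scrA,\scrB)$] Sets $U_n\in\cU_n$, with $\{U_n : n\in\N\}\in\scrB(X)$.
\item[$\sfin(\scrA,\scrB)$] Finite $\cF_n\sbst\cU_n$, with $\bigcup_n\cF_n\in\scrB(X)$.
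\item[$\ufin(\scrA,\scrB)$] Finite $\cF_n\sbst\cU_n$, with $\{\bigcup\cF_n : n\in\N\}\in\scrB(X)$.
This is required only when no $\cU_n$ has a finite subcover.
\end{description}
The \emph{Scheepers Diagram} consists of eleven of these properties:
eight with $\scrB\in\{\rmO,\Omega\}$, and the three properties
$\sone(\Omega,\Gamma)$, $\sone(\Gamma,\Gamma)$ and $\ufin(\rmO,\Gamma)$.
A set of reals satisfying $\sone(\Omega,\Gamma)$ is a \emph{$\gamma$-set}.

A sequence of sets is \emph{point-cofinite on $Y$} if each point of $Y$ belongs to all but finitely many of its terms.
A proper subset of $Y$ cannot occur infinitely often in such a sequence. Therefore:
\begin{quote}
$(*)$ If a sequence of proper open subsets of $Y$ is point-cofinite on $Y$,
then its terms form a member of $\Gamma(Y)$.
\end{quote}

\medskip

The paper of Orenshtein and Tsaban \cite{OT} has two central theorems.
We prove both in full, and the two proofs are independent.

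In Section \ref{towersec}, we prove that unbounded towers of cardinality $\fp$ give $\gamma$-sets
\cite[Theorem 3.6]{OT}. This proof is our main contribution.
It dispenses with the amalgamation of covers that is the core of the earlier proofs.

In Section \ref{unionsec}, we prove that the properties in the Scheepers Diagram are
\emph{linearly $\sigma$-additive}, that is, preserved by countable increasing unions \cite[Theorem 2.1]{OT}.
The gain there is more modest: a method of Scheepers, slightly changed,
handles the three properties with $\scrB=\Gamma$ at once.

The only result that we use without proof is that the cardinal $\fp$ is regular and uncountable \cite{Blass}.

\section{$\gamma$-sets from a single pseudointersection}\label{towersec}

Let $\roth$ and $\Fin$ be the families of infinite and of finite subsets of $\N$.
For $a\in\roth$, let $a(n)$ be the $n$-th element of $a$.
A set $B\sbst\roth$ is \emph{bounded} if there is $g\in\N^\N$ such that each $a\in B$ satisfies
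$a(n)\le g(n)$ for all but finitely many $n$.
A \emph{tower} of cardinality $\kappa$ is a set $\{x_\alpha : \alpha<\kappa\}\sbst\roth$,
enumerated without repetitions, with $x_\beta\as x_\alpha$ for $\alpha<\beta$.

A family of subsets of a countable set is \emph{centered} if its finite intersections are infinite.
A \emph{pseudointersection} of the family is an infinite set that is almost contained in each of its members.
The cardinal $\fp$ is the least size of a centered family with no pseudointersection,
and $\fb$ is the least size of an unbounded set.
Unbounded towers of cardinality $\fp$ exist exactly when $\fp=\fb$ \cite{OT}.

Galvin and Miller \cite{GM} obtained a $\gamma$-set of cardinality $\fp$ from the hypothesis $\fp=\fc$.
The following theorem reduces the hypothesis to $\fp=\fb$, and answers a question of
Just, Miller, Scheepers and Szeptycki \cite{coc2}.

\begin{thm}[Orenshtein--Tsaban \cite{OT}]\label{tower}
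If $T\sbst\roth$ is an unbounded tower of cardinality $\fp$, then $T\cup\Fin$ satisfies $\sone(\Omega,\Gamma)$.
\end{thm}

The original proof relies on a lemma of Jordan \cite{Jordan} about increasing unions.
The simplest earlier proof known to us is due to Tsaban, and appears in \cite[Theorem 6]{OST}.
It runs in infinitely many rounds.
Each round extracts a point-cofinite cover of an initial segment of the tower,
attaches intervals to its members by a lemma of Galvin and Miller,
and finds an element of the tower that omits infinitely many of these intervals.
The resulting covers are then amalgamated, by dominating fewer than $\fb$ functions for the initial segment
and one more function for the rest of the tower.
See \cite[Section 8]{Omission} for another exposition, and \cite{MTZ, SW, AJPSTZ} for extensions.

We extract nothing until the last step. As in the earlier proofs, it suffices to consider one countable cover.
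We include the standard argument.

\begin{lem}[Gerlits--Nagy \cite{GN}]\label{reduction}
Let $X\sbst\PN$ be infinite. Suppose that whenever $\cU$ is a countable family of open subsets of $\PN$
whose traces on $X$ form a member of $\Omega(X)$, some sequence of distinct members of $\cU$ is point-cofinite on $X$.
Then $X$ satisfies $\sone(\Omega,\Gamma)$.
\end{lem}
\begin{proof}
Let $\cU_1,\cU_2,\dots\in\Omega(X)$, and fix distinct $y_1,y_2,\dots\in X$.
Let $\cU$ consist of the clopen sets $V\sbst\PN$ such that, for some $n$, we have that $y_n\notin V$ and
$V\cap X$ is contained in a member of each of $\cU_1,\dots,\cU_n$.
This family is countable, no member contains $X$, and all small enough clopen neighborhoods of a finite subset of $X$ belong to it.
Take $V_1,V_2,\dots\in\cU$ point-cofinite on $X$, with witnesses $n_1,n_2,\dots$.
Each $y_n$ is omitted only finitely often, so we may pass to a subsequence with $n_j\ge j$ for all $j$.
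Pick $U_j\in\cU_j$ containing $V_j\cap X$, and apply $(*)$.
\end{proof}

\begin{lem}\label{capture}
Let $\cU$ be a family of open subsets of $\PN$, such that each finite subset of $\Fin$ lies in a member of $\cU$.
Then the sets not captured by $\cU$ form a bounded subset of $\roth$.
\end{lem}
\begin{proof}
Let $C_m$ be the set of all $a\sbst\N$ such that no member of $\cU$ contains $K_m(a)$.
It is compact, being the intersection, over $U\in\cU$, of the projections to the first coordinate of the compact sets
$$\{(a,x)\in\PN^2 : x\sbst a\cup\{1,\dots,m\},\ x\notin U\}.$$
If $a$ is finite, then $K_m(a)$ is a finite subset of $\Fin$. Hence $C_m\sbst\roth$.
The continuous function $a\mapsto a(n)$ is therefore bounded on $C_1\cup\dots\cup C_n$, say by $g(n)$.
Then $g$ bounds $\bigcup_mC_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
Let $T=\{x_\alpha : \alpha<\fp\}$ and $X=T\cup\Fin$, and let $\cU$ be as in Lemma \ref{reduction}.
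For $A\sbst\PN$, write $\cU_A=\{U\in\cU : A\sbst U\}$.

For each finite $F\sbst T$, Lemma \ref{capture} applies to $\cU_F$.
Since $T$ is unbounded, $\cU_F$ captures $x_{h(F)}$ for some $h(F)<\fp$,
and thus captures all later elements of the tower.
Since $\fp$ is regular and uncountable, there is $\alpha<\fp$ such that $h(F)<\alpha$ for all finite
$F\sbst\{x_\beta : \beta<\alpha\}$.\footnote{This is the usual closure argument.
Let $\alpha_1=0$, take $\alpha_{n+1}<\fp$ above $\alpha_n$ and above the fewer than $\fp$ ordinals $h(F)$ with
$F\sbst\{x_\beta : \beta<\alpha_n\}$, and let $\alpha=\sup_n\alpha_n$.}
Consider the family
$$\cK=\bigl\{F\cup K_m(x_\alpha) : F\sbst\{x_\beta : \beta<\alpha\}\text{ finite},\ m\in\N\bigr\}.$$
It has fewer than $\fp$ members, and is closed under finite unions.
It covers $X$, because the finite sets and the sets $x_\beta$ with $\beta\ge\alpha$ are almost subsets of $x_\alpha$.
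By the choice of $\alpha$, we have that $\cU_K\neq\emptyset$ for all $K\in\cK$.

Each $\cU_K$ is in fact infinite. Otherwise, pick a point of $X$ outside each of its members,
and take $K'\in\cK$ containing $K$ and these points. Then $\cU_{K'}=\emptyset$, which is impossible.

As $\cU_K\cap\cU_{K'}=\cU_{K\cup K'}$, the family $\{\cU_K : K\in\cK\}$ is centered.
Its size is less than $\fp$, so it has a pseudointersection $\cV\sbst\cU$.
Each point of $X$ lies in some $K\in\cK$, and thus in all but finitely many members of $\cV$.
\end{proof}

\begin{rem}
Covering all almost subsets of a set simultaneously is an idea of Galvin and Miller \cite{GM}.
Lemma \ref{capture} replaces their Lemma 1.2, together with the folklore lemma on omitted intervals \cite[Lemma 3.1]{OT},
by the classical fact that compact subsets of $\roth$ are bounded.
The last step is the familiar proof that sets of size less than $\fp$ are $\gamma$-sets, with compact sets in place of points.
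The new point is to apply Lemma \ref{capture} to the families $\cU_F$,
instead of to point-cofinite subcovers extracted beforehand.
The initial segment and the rest of the tower are then handled by one centered family, and nothing remains to be amalgamated.
\end{rem}

\begin{rem}
Let $y_\alpha\as x_\alpha$ for all $\alpha<\fp$.
Taking the finite sets $F$ from the points $y_\alpha$, the same proof shows that $\{y_\alpha : \alpha<\fp\}\cup\Fin$ is a $\gamma$-set.
This recovers an observation of Zdomskyy \cite[Remark 3.8]{OT}.
\end{rem}

\section{Linear $\sigma$-additivity by a diagonal subsequence}\label{unionsec}

In this section, $X$ is an arbitrary topological space, and $X=\bigcup_kX_k$ with $X_1\sbst X_2\sbst\cdots$.

\begin{thm}[Jordan \cite{Jordan}, Orenshtein--Tsaban \cite{OT}]\label{union}
Let $P$ be a property in the Scheepers Diagram. If every $X_k$ satisfies $P$, then so does $X$.
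\end{thm}

The hardest case, $\sone(\Omega,\Gamma)$, is Jordan's.
The proof in \cite{OT} thins out infinitely many covers at each step, by a separate amalgamation lemma,
and quotes $\sigma$-additivity results for five other properties.
We thin out just one set of natural numbers.
The device comes from Scheepers's proof that $\sone(\Gamma,\Gamma)$ is $\sigma$-additive \cite{wqn} (see \cite{AddQuad}).
Our change is to begin the intersections of step $k$ with the $k$-th sequence.
Case (1) of the next lemma is a form of Jordan's Lemma \cite[Lemma 2.9]{OT}.

\begin{lem}\label{diagonal}
For each $n$, let $U^n_1,U^n_2,\dots$ be a sequence of open subsets of $X$ that is point-cofinite on $X_n$.
Assume one of the following:
\begin{enumerate}
\item Every $X_k$ satisfies $\sone(\Gamma,\Gamma)$.
\item Every $X_k$ satisfies $\ufin(\rmO,\Gamma)$, and the given sequences are increasing.
\end{enumerate}
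Then some sequence $U^1_{m_1},U^2_{m_2},\dots$ is point-cofinite on $X$.
\end{lem}
\begin{proof}
We construct infinite sets $\N=a_0\supseteq a_1\supseteq\cdots$ such that, for each $k\ge1$ and each $x\in X_k$,
$$x\in U^k_{a_k(i)}\cap U^{k+1}_{a_k(i)}\cap\dots\cap U^i_{a_k(i)}\quad\text{for all large } i.\eqno(\dagger)$$
The diagonal $m_n=a_n(n)$ is then as required. Indeed, let $x\in X_k$.
For $n\ge k$, we have that $m_n=a_k(i)$ for some $i\ge n$, so $(\dagger)$ gives $x\in U^n_{m_n}$ once $n$ is large.

Suppose that $a_{k-1}$ is given. For $j\ge k$, let
$$W^j_m=X_k\cap U^k_m\cap\dots\cap U^j_m,\qquad \cW_j=\{W^j_m : m\in a_{k-1},\ m\ge j\}.$$
For each $j$, the sequence $(W^j_m)_m$ is point-cofinite on $X_k$.
We claim that one can choose a member of $\cW_j$, for infinitely many $j$, so that the chosen sequence is point-cofinite on $X_k$.
This is clear if $X_k\in\cW_j$ for infinitely many $j$.
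Otherwise, $\cW_j\in\Gamma(X_k)$ for all large $j$, by $(*)$.
In case (2), these covers are chains, so they have no finite subcovers, and their nonempty finite unions are members.
In either case, the hypothesis on $X_k$ selects from each of these covers one member (or the empty set),
and the selected sets form an element of $\Gamma(X_k)$.
Keeping one index $j$ for each of its nonempty members proves the claim.

Write the chosen sequence as $(W^{j_i}_{l_i})_i$, with $j_1<j_2<\cdots$, $l_i\in a_{k-1}$ and $l_i\ge j_i$.
Passing to a subsequence, we may assume that $l_1<l_2<\cdots$. Let $a_k=\{l_1,l_2,\dots\}$.
As $j_i\ge i$, we have that $W^{j_i}_{l_i}\sbst W^i_{l_i}$ for $i\ge k$, and $(\dagger)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{union}]
Let $P=\Pi(\scrA,\scrB)$, and let $\cU_1,\cU_2,\dots$ be covers of $X$ as in the definition of $P$.
Note that if no member of $\cU_n$ contains $X_k$, then the traces of these members on $X_k$ form an element of $\scrA(X_k)$.
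(For $\scrA=\Gamma$, use $(*)$.)

For $\scrB\in\{\rmO,\Omega\}$ we use the usual splitting argument, as in \cite[Theorem 2.6]{OT}.
Partition $\N$ into infinite sets $I_k$, and select from the covers $\cU_n$, $n\in I_k$, as follows.
If one of them has a member containing $X_k$ (for $\Pi=\ufin$, a finite subfamily covering $X_k$), select it,
and select arbitrarily from the others. If not, apply the property of $X_k$ to their traces.
Every finite subset of $X$ lies in some $X_k$, so the combined selection gives an element of $\scrB(X)$.

For $\scrB=\Gamma$, we define for each $n$ a sequence $(U^n_m)_m$, point-cofinite on $X_n$.
\begin{itemize}
\item For $\sone(\Gamma,\Gamma)$, take distinct members of $\cU_n$.
\item For $\sone(\Omega,\Gamma)$, if a member of $\cU_n$ contains $X_n$, repeat it.
If not, apply $\sone(\Omega,\Gamma)$ to infinitely many copies of the trace of $\cU_n$ on $X_n$.
This gives members of $\cU_n$ whose traces enumerate an element of $\Gamma(X_n)$ without repetitions.
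As $\Gamma(X_k)\sbst\Omega(X_k)$, every $X_k$ satisfies $\sone(\Gamma,\Gamma)$.
\item For $\ufin(\rmO,\Gamma)$, countably many members of $\cU_n$ cover $X_n$:
either finitely many do, or we can apply $\ufin(\rmO,\Gamma)$ to infinitely many copies of the trace.
List them, allowing repetitions, and let $U^n_m$ be the union of the first $m$.
\end{itemize}
Lemma \ref{diagonal} gives a selection $(U^n_{m_n})_n$ that is point-cofinite on $X$.
None of its terms is $X$, so they form an element of $\Gamma(X)$, by $(*)$.
\end{proof}

\end{document}
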